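\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tun}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of KPZ fluctuations\\ for weakly asymmetric bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labb\'e proved that the corner growth dynamics on bridges of length $2N$, with asymmetry of order $N^{-\alpha}$ and flat initial condition, has KPZ fluctuations: at all times if $\alpha<1/3$, and up to time $1/2$ if $\alpha=1/3$. We give a short proof of this theorem. The bracket of the limiting noise, which is the delicate point in earlier proofs, is read off from It\^o's formula for the square of the Hopf--Cole transform. The boundary is controlled by one explicit solution of the heat equation on $\Z$. The same computation on squares gives a short proof of the hydrodynamic limit for every $\alpha\in(0,1)$.
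\end{abstract}

\tableofcontents

\section{Introduction}

Let $S:\{0,\dots,2N\}\to\Z$ be a path with steps $\pm1$, pinned at $S(0)=S(2N)=0$. We let it evolve by raising each interior local minimum by $2$ at rate $p_N$, and lowering each interior local maximum by $2$ at rate $1-p_N$. The asymmetry is weak:
\[
\frac{p_N}{1-p_N}=e^{2\gamma}\;,\qquad \gamma:=\frac{2}{(2N)^\alpha}\;,\qquad \alpha\in(0,1)\;.
\]
We write $\cL_N$ for the generator and $S(t,\cdot)$ for the path at time $t$, interpolated linearly between integers. Its upward steps, $\eta(t,k)=(1+S(t,k)-S(t,k-1))/2$, form a simple exclusion process with $N$ particles in a closed segment of $2N$ sites.

Labb\'e~\cite{Lab17} obtained two scaling limits of this model out of equilibrium: its KPZ fluctuations, which are his main result, and its hydrodynamic limit. We give new proofs of both. With the notation $\nabla^\pm f(k)=\pm(f(k\pm1)-f(k))$ and $\Delta=\nabla^+-\nabla^-$, they rest on the identity
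\begin{equation}\label{Eq:Square}
2f\Delta f=\Delta(f^2)-(\nabla^+f)^2-(\nabla^-f)^2\;.
\end{equation}

\subsection{KPZ fluctuations}

Let $\dot W$ be a space-time white noise and let $\xi$ be the It\^o solution of
\begin{equation}\label{Eq:SHE}
\partial_t\xi=\tfrac12\partial_x^2\xi+2\xi\dot W\;,\qquad \xi(0,\cdot)=1\;,\qquad x\in\R\;.
\end{equation}
Almost surely $\xi$ is continuous and, by a theorem of Mueller~\cite{Mue91}, positive everywhere. The field $h:=-\frac12\log\xi$ is by definition the Hopf--Cole solution of the KPZ equation
\[
\partial_th=\tfrac12\partial_x^2h-(\partial_xh)^2+\dot W\;,\qquad h(0,\cdot)=0\;,
\]
the sign of the noise being irrelevant in law. On the discrete side, we set
\[
L:=(2N)^{2\alpha}=\frac4{\gamma^2}\;,\qquad c:=\frac{L^2}{2\cosh\gamma}\;,\qquad \lambda:=2c(\cosh\gamma-1)\;,
\]
and
\[
h^N(t,x):=\gamma\,S(L^2t,N+Lx)-\lambda t\;.
\]

\begin{theorem}[KPZ fluctuations, \cite{Lab17}]\label{Th:KPZ}
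Let $\alpha\in(0,1/3]$ and $S(0,k)=k \bmod 2$. Put $T=\infty$ if $\alpha<1/3$ and $T=1/2$ if $\alpha=1/3$. Then $h^N$ converges in law to $-\log\xi=2h$ in $\bbD([0,T),\cC(\R))$, for the topology of uniform convergence on compact sets.
\end{theorem}

\begin{remark}
The statement in the arXiv version of~\cite{Lab17} has $h$ in place of $2h$. This is only a slip in the normalisation: the objects $h^N$, $\xi$ and $h$ are defined there as above, and what is proved there is $e^{-h^N}\to\xi$.
\end{remark}

We keep the general plan that~\cite{Lab17} takes from Bertini and Giacomin~\cite{BG97}. G\"artner's transform~\cite{Gar88} $\xi^N=e^{-h^N}$ solves a discrete heat equation driven by a martingale; one bounds its moments, proves tightness, and passes to the limit in a martingale problem. The difficulty lies in the last step. The bracket of the martingale grows at a rate $q$ which is about $8L(\xi^N)^2$ at a corner of the path and is zero elsewhere. One must therefore show that half of the sites are corners, on average against the random weight $(\xi^N)^2$.

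Three methods have been used for this. Bertini and Giacomin iterate an integral inequality for the conditional expectation of $\nabla^+\xi^N\nabla^-\xi^N$, and close it with a cancellation in the discrete heat kernel. This is the route of~\cite{Lab17,Lab18}, and also of~\cite{CST,CS,Par}. Dembo and Tsai~\cite{DT}, following a sketch of Quastel~\cite{Qua}, use one-block and two-block estimates. Corwin, Ghosal, Shen and Tsai~\cite{CGST} use two-particle duality and contour integrals. There are also approaches that bypass the discrete transform, through energy solutions~\cite{GJ,GP} or regularity structures~\cite{HMW}.

We use an energy balance instead. By It\^o's formula and \eqref{Eq:Square}, the noise increases $(\xi^N)^2$ at rate $q$, and the Laplacian dissipates it at rate $c(\nabla^+\xi^N)^2+c(\nabla^-\xi^N)^2$. These rates are of order $L$ while $(\xi^N)^2$ remains of order one, so they must agree on average. But the slopes of $S$ are $\pm1$, so the dissipation is about $4L(\xi^N)^2$ \emph{in every configuration}. This identifies the bracket from a fourth moment bound alone, with an error $\cO(N^{-\alpha})$; see Proposition~\ref{Prop:Bracket}. Writing an observable as a generator term plus a gradient is a classical device in hydrodynamics~\cite{KL}, but we have not found this application of it in the literature.

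The second simplification concerns the boundary. We extend the path to $\Z$, so that the pinning becomes a source term at two sites. This source is dominated by an explicit solution of the heat equation, a variant of the weight used in~\cite{Lab17}. The estimates on the Dirichlet heat kernel in that paper are then unnecessary, and the conditions on $\alpha$ and $T$ come out of the single inequality \eqref{Eq:wSmall}.

No earlier result on exclusion processes is used. Besides standard martingale and tightness tools, the proof quotes two facts about \eqref{Eq:SHE}: positivity, and the characterisation by a martingale problem.

\subsection{Hydrodynamic limit}

For $t\ge0$ and $x\in[0,1]$, let
\[
m^N(t,x):=\frac{S(t(2N)^{1+\alpha},2Nx)}{2N}\;,\qquad
\rho^N(t):=\frac1{2N}\sum_{k=1}^{2N}\eta(t(2N)^{1+\alpha},k)\,\delta_{k/2N}\;.
\]
We view $\rho^N(t)$ in the space $\cM$ of sub-probability measures on $[0,1]$, with the weak topology.

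\begin{theorem}[Hydrodynamic limit, \cite{Lab17}]\label{Th:Hydro}
Let $\alpha\in(0,1)$, and suppose that the profiles $m^N(0,\cdot)$ are deterministic and converge uniformly to $m_0$. Let $\rho$ be the entropy solution on $(0,1)$, with zero flux at the boundary, of
\begin{equation}\label{Eq:Burgers}
\partial_t\rho=2\partial_x\big(\rho(1-\rho)\big)\;,\qquad \rho(0,\cdot)=(1+m_0')/2\;.
\end{equation}
Then $m^N$ converges in law in $\bbD([0,\infty),\cC([0,1]))$ to $m(t,x)=\int_0^x(2\rho(t,y)-1)\,dy$, and $\rho^N$ converges in law in $\bbD([0,\infty),\cM)$ to $\rho(t,x)\,dx$.
\end{theorem}

The proof in~\cite{Lab17} derives microscopic entropy inequalities from a coupling, and needs the one-block and two-block estimates. We compare $m^N$ directly with the Hopf--Lax formula. The lower bound follows from the first moment of $\xi^N$. The upper bound follows from \eqref{Eq:Square}, applied to an increment of $S$, and from convexity. Convexity was used in this way for the totally asymmetric process by Rost~\cite{Rost}, and the Hopf--Lax formula is central to the work of Sepp\"al\"ainen~\cite{Sep}. The first moment of the transform on a segment also appears in the study of mixing times by Labb\'e and Lacoin~\cite{LL}.

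\medskip

Section~\ref{Sec:KPZ} proves Theorem~\ref{Th:KPZ}, with a martingale inequality and two heat kernel computations deferred to the Appendix. Section~\ref{Sec:Hydro} proves Theorem~\ref{Th:Hydro} and is not needed for Theorem~\ref{Th:KPZ}. We write $\|\cdot\|_n$ for the norm of $L^n(\P)$. Constants implicit in $\lesssim$ and $\cO$ may depend on parameters that have been fixed, but not on $N$ or on the space-time variables.

\section{KPZ fluctuations}\label{Sec:KPZ}

We extend the path by $S(t,k)=k\wedge(2N-k)$ for $k\notin[0,2N]$, so that it has slopes $\pm1$ on all of $\Z$. (This extension appears as a heuristic in~\cite{Lab17}.) Set
\[
\xi^N(t,k):=\exp\big(\lambda t-\gamma S(L^2t,k)\big)\;,\qquad k\in\Z\;.
\]
Since $e^{-\gamma\sigma}=\cosh\gamma-\sigma\sinh\gamma$ for $\sigma=\pm1$, we have at every site
\[
c\Delta\xi^N=\big(\lambda-c\sinh(\gamma)\,\Delta S\big)\,\xi^N\;.
\]
If $0<k<2N$ and $\Delta S(k)=\pm2$, then $\xi^N(\cdot,k)$ is multiplied by $e^{\mp2\gamma}$ at rate $ce^{\pm\gamma}$. These jumps produce exactly the drift $-c\sinh(\gamma)\,\Delta S\,\xi^N$. The other sites do not move; there $\Delta S=0$, except that $\Delta S\in\{0,-2\}$ at $0$ and $2N$. Hence
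\begin{equation}\label{Eq:SDE}
d\xi^N=(c\Delta\xi^N-r)\,dt+dM\;,\qquad 0\le r(t,k)\le L^2e^{\lambda t}\,\tun_{\{0,2N\}}(k)\;,
\end{equation}
where $M(\cdot,k)$ is the compensated sum of the jumps of $\xi^N(\cdot,k)$. These jumps have size $\cO(\gamma\xi^N)$ and rate at most $L^2$, and two sites never jump together. So the martingales $M(\cdot,k)$ are orthogonal, and
\begin{equation}\label{Eq:q}
d\langle M(\cdot,k)\rangle_t=q(t,k)\,dt\qquad\text{with}\qquad q\lesssim L\,(\xi^N)^2\;.
\end{equation}
Let $P_t(k)$ be the kernel of $e^{tc\Delta}$ on $\Z$, with $P_t=0$ for $t<0$. Duhamel's formula gives
\begin{equation}\label{Eq:Mild}
\begin{gathered}
\xi^N(t)=P_t*\xi^N(0)-\int_0^tP_{t-s}*r(s)\,ds+Z(t)\;,\\
Z(t,\ell):=\int_0^t\sum_kP_{t-s}(\ell-k)\,dM(s,k)\;.
\end{gathered}
\end{equation}
All sums converge because $\xi^N$ grows at most exponentially in $k$. So far $\alpha$ and the initial bridge were arbitrary.

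For the rest of this section we work under the assumptions of Theorem~\ref{Th:KPZ}. We fix arbitrary $t_0<T$ and $A>0$, and call $\Lambda:=[0,t_0]\times\{k\in\Z:|k-N|\le AL\}$ the window. Define
\[
w(t,k):=e^{\lambda t}\big(e^{-\gamma k}+e^{-\gamma(2N-k)}\big)\;,\qquad b:=1+L^2w\;.
\]
By the choice of $\lambda$, we have $P_{t-s}*w(s)=w(t)$ for $s\le t$; see \eqref{Eq:Laplace}.

\begin{lemma}\label{Lemma:Boundary}
We have $|\xi^N-1-Z|\lesssim\gamma+L^2w$ on $[0,t_0]\times\Z$. Moreover, there is $\delta>0$ such that $w\lesssim e^{-\delta L}$ on $\Lambda$.
\end{lemma}

\begin{proof}
We have $|\xi^N(0)-1|\le\gamma+w(0)$ and $0\le r\le L^2w$. Thus \eqref{Eq:Mild} gives $|\xi^N-1-Z|\le\gamma+(1+L^2t)w$. Next, $\lambda=L^2(1-1/\cosh\gamma)\le L^2\gamma^2/2=2L$ and $\gamma N=L(2N)^{1-3\alpha}$. On $\Lambda$, therefore,
\begin{equation}\label{Eq:wSmall}
w\le2\exp\Big(L\big(2t_0-(2N)^{1-3\alpha}\big)+2A\sqrt L\Big)\;.
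\end{equation}
It remains to note that $(2N)^{1-3\alpha}\to2T>2t_0$.
\end{proof}

In particular, $b\to1$ uniformly on $\Lambda$. The next bound thus shows that the moments of $\xi^N$ are bounded in the window.

\begin{proposition}\label{Prop:Moments}
For every $n\ge2$, the function $g(t):=\sup_{k\in\Z}\|\xi^N(t,k)\|_n/b(t,k)$ satisfies $g\lesssim1$ on $[0,t_0]$.
\end{proposition}

\begin{proof}
Let $f(s,k)$ be deterministic and bounded, and put $F=|f|\,b$. The Burkholder--Rosenthal inequality (Appendix~\ref{App:Mart}) gives
\begin{equation}\label{Eq:Rosenthal}
\E\Big|\int_0^t\sum_kf\,dM\Big|^n\lesssim\Big(\int_0^tL\sum_kF^2\,g^2\,ds\Big)^{n/2}+\gamma^{n-2}\int_0^tL\sum_kF^n\,g^n\,ds\;.
\end{equation}
Take $f(s,k)=P_{t-s}(\ell-k)/b(t,\ell)$. By Lemma~\ref{Lemma:Atoms}, $F(s,\cdot)$ is a probability on $\Z$, and
\[
L\sum_kF^n\le L\sum_kF^2\le L\sup_kF\lesssim(t-s)^{-1/2}\;.
\]
Since $\xi^N\lesssim b+|Z|$ by Lemma~\ref{Lemma:Boundary}, H\"older's inequality yields
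\[
g(t)^n\lesssim1+\int_0^t\frac{g(s)^n}{\sqrt{t-s}}\,ds\;,\qquad t\le t_0\;.
\]
Inserting this bound into itself gives $g(t)^n\lesssim1+\int_0^tg(s)^nds$. For fixed $N$ the function $g$ is bounded on $[0,t_0]$, since $\xi^N\le e^{\lambda t+\gamma N}$ on $[0,2N]$ and $\xi^N\le w$ elsewhere. Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{Lemma:Incr}
Let $n\ge2$. For all $(t,\ell),(t',\ell')\in\Lambda$ such that $d:=|t-t'|^{1/2}+|\ell-\ell'|/L\ge1/L$, we have
\[
\|\xi^N(t,\ell)-\xi^N(t',\ell')\|_n\lesssim d^{1/2}\;.
\]
\end{lemma}

\begin{proof}
Since $\gamma\le2d^{1/2}$, Lemma~\ref{Lemma:Boundary} allows us to replace $\xi^N$ by $Z$. The increment of $Z$ is $\int_0^{t_0}\sum_kf\,dM$, with
\begin{equation}\label{Eq:f}
f(s,k)=P_{t-s}(\ell-k)-P_{t'-s}(\ell'-k)\;.
\end{equation}
For every $s$ we have $\sum_k|f|\,L^2w\le L^2(w(t,\ell)+w(t',\ell'))\lesssim1/L$. Hence $F=|f|\,b$ satisfies $F\lesssim1$ and $\sum_kF^2\lesssim\sum_kf^2+L^{-2}$. By Lemma~\ref{Lemma:Plancherel}, it follows that $\int_0^{t_0}L\sum_kF^2ds\lesssim d$. As $g\lesssim1$, the right side of \eqref{Eq:Rosenthal} is $\lesssim d^{n/2}+\gamma^{n-2}d\lesssim d^{n/2}$.
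\end{proof}

Let $\bar\xi^N(t,x)$ be the continuous field that equals $e^{-h^N(t,x)}$ on the grid $L^{-2}\Z_+\times L^{-1}\Z$ and is bilinear on each cell of this grid.

\begin{proposition}\label{Prop:Tight}
The sequence $\bar\xi^N$ is tight in $\cC([0,T)\times\R)$, and $h^N+\log\bar\xi^N\to0$ in probability, uniformly on compact sets.
\end{proposition}

\begin{proof}
We work in a compact subset of $[0,T)\times\R$, and claim that
\[
\|\bar\xi^N(t,x)-\bar\xi^N(t',x')\|_n\lesssim d^{1/2}\;,\qquad d=|t-t'|^{1/2}+|x-x'|\;.
\]
For grid points, this is Lemma~\ref{Lemma:Incr}. Applied to neighbouring grid points, it gives $\|\partial_t\bar\xi^N\|_n\lesssim L^{3/2}$ and $\|\partial_x\bar\xi^N\|_n\lesssim L^{1/2}$. If $d\le2/L$, the increment is therefore $\lesssim L^{3/2}d^2+L^{1/2}d\lesssim d^{1/2}$. For larger $d$ we pass through the nearest grid points, and the claim follows. Taking $n=10$ and noting that $\bar\xi^N(0,0)\le1$, we get tightness from Kolmogorov's criterion.

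The compact set meets $\cO(L^3)$ cells. The number of flips at a given site during the time span of a cell is dominated by a Poisson variable of mean $1$, so it exceeds $L^{1/4}$ with probability $\cO(e^{-L^{1/4}})$. With probability tending to $1$, the oscillation of $h^N$ on each of these cells is thus $\cO(\gamma L^{1/4}+\lambda L^{-2})=o(1)$. On a cell, $\bar\xi^N$ lies between the extreme values of $e^{-h^N}$, which gives the second assertion.
\end{proof}

To identify the limit points we use the following standard characterisation of \eqref{Eq:SHE}, in which $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R)$.

\begin{proposition}[Martingale problem, {\cite[Prop.~4.11]{BG97}}]\label{Prop:MP}
Let $\xi$ be a continuous random field on $[0,T)\times\R$ with $\xi(0,\cdot)=1$, whose moments of each order are bounded on $[0,t_0]\times\R$ for all $t_0<T$. Suppose that, for all $\varphi\in\cC_c^\infty(\R)$,
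\[
M_t(\varphi):=\langle\xi(t)-\xi(0),\varphi\rangle-\frac12\int_0^t\langle\xi(s),\varphi''\rangle\,ds
\quad\text{and}\quad
M_t(\varphi)^2-4\int_0^t\langle\xi(s)^2,\varphi^2\rangle\,ds
\]
are martingales in the filtration of $\xi$. Then $\xi$ has the law of the solution of \eqref{Eq:SHE} on $[0,T)$.
\end{proposition}

In~\cite{BG97} the noise has unit strength and $T=\infty$. One reduces to that case by scaling, and by continuing $\xi$ after time $t_0$ as a solution of the equation.

For $\varphi\in\cC_c^\infty(\R)$, we write $\varphi(k)$ for $\varphi((k-N)/L)$ and set $\langle f,\varphi\rangle_N:=L^{-1}\sum_kf(k)\varphi(k)$. We choose $A$ so that $(-A,A)$ contains the support of $\varphi$. For large $N$ the source $r$ vanishes on $\Lambda$, and \eqref{Eq:SDE} gives
\begin{equation}\label{Eq:MN}
M^N_t(\varphi):=\langle M(t),\varphi\rangle_N=\langle\xi^N(t)-\xi^N(0),\varphi\rangle_N-\int_0^t\langle\xi^N(s),c\Delta\varphi\rangle_N\,ds\;.
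\end{equation}
By \eqref{Eq:q}, the bracket of this martingale is $Q^N_t(\varphi):=L^{-1}\int_0^t\langle q(s),\varphi^2\rangle_N\,ds$. The next result replaces the key estimate of~\cite{BG97,Lab17}.

\begin{proposition}\label{Prop:Bracket}
Uniformly over $t\le t_0$ and large $N$, we have
\[
\Big\|\,Q^N_t(\varphi)-4\int_0^t\langle\xi^N(s)^2,\varphi^2\rangle_N\,ds\,\Big\|_2\lesssim\gamma\;.
\]
\end{proposition}

\begin{proof}
Put $U=(\xi^N)^2$ and let $\tilde M(\cdot,k)$ be the compensated sum of the jumps of $U(\cdot,k)$. In the window, It\^o's formula and \eqref{Eq:Square} give
\begin{align*}
dU&=\big(2c\,\xi^N\Delta\xi^N+q\big)\,dt+d\tilde M\\
&=\big(c\Delta U-c(\nabla^+\xi^N)^2-c(\nabla^-\xi^N)^2+q\big)\,dt+d\tilde M\;.
\end{align*}
Neighbouring values of $\xi^N$ have ratio $e^{\gamma}$ or $e^{-\gamma}$. In either case,
\[
c(\nabla^\pm\xi^N)^2=c\gamma^2\big(1+\cO(\gamma)\big)U=2L\big(1+\cO(\gamma)\big)U\;.
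\]
We divide by $L$, test against $\varphi^2$ and integrate in time:
\begin{multline*}
Q^N_t(\varphi)-\big(4+\cO(\gamma)\big)\int_0^t\langle U(s),\varphi^2\rangle_N\,ds\\
=\frac1L\Big(\langle U(t)-U(0),\varphi^2\rangle_N-\int_0^t\langle U(s),c\Delta(\varphi^2)\rangle_N\,ds-\langle\tilde M(t),\varphi^2\rangle_N\Big)\;.
\end{multline*}
By Proposition~\ref{Prop:Moments}, $\|U\|_2\lesssim1$ on $\Lambda$. As $|c\Delta(\varphi^2)|\lesssim1$, the integral on the left and the first two terms in the parenthesis are bounded in $L^2(\P)$. So is the third term: the jumps of $U$ have size $\cO(\gamma U)$ and rate at most $L^2$, so it is a martingale with bracket $\lesssim\int_0^t\langle U(s)^2,\varphi^4\rangle_N\,ds$. The total error is $\cO(\gamma+1/L)=\cO(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:KPZ}]
Let $\xi$ be the limit in law of a subsequence of $\bar\xi^N$. By Proposition~\ref{Prop:Tight}, $e^{-h^N}-\bar\xi^N\to0$ in probability, locally uniformly. Clearly $\xi(0,\cdot)=1$. Since $b\to1$ in every window and the bound of Proposition~\ref{Prop:Moments} does not involve $A$, Fatou's lemma bounds the moments of $\xi$ on $[0,t_0]\times\R$.

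We have $c\Delta\varphi\to\frac12\varphi''$ uniformly. By \eqref{Eq:MN} and Proposition~\ref{Prop:Bracket}, the martingales $M^N(\varphi)$ and $M^N(\varphi)^2-Q^N(\varphi)$ therefore converge in finite-dimensional law, jointly with $e^{-h^N}$, to the two processes of Proposition~\ref{Prop:MP}. By Proposition~\ref{Prop:Moments} they are bounded in $L^2(\P)$ at each time. Their increments over $[s,t]$ are orthogonal to every bounded continuous function of finitely many values of $e^{-h^N}$ at times up to $s$, and by uniform integrability this passes to the limit. So $\xi$ has the law of the solution of \eqref{Eq:SHE}, and the whole sequence $\bar\xi^N$ converges to it.

Since $\xi$ is positive and continuous, $-\log\bar\xi^N\to-\log\xi$ in law in $\cC([0,T)\times\R)$. The second assertion of Proposition~\ref{Prop:Tight} transfers this convergence to $h^N$.
\end{proof}

\section{Hydrodynamic limit}\label{Sec:Hydro}

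We now work under the assumptions of Theorem~\ref{Th:Hydro}. The notion of solution is that of B\"urger, Frid and Karlsen~\cite{BFK}, who prove its uniqueness.

\begin{definition}\label{Def:Entropy}
Set $J(a)=-2a(1-a)$. A function $\rho:(0,\infty)\times(0,1)\to[0,1]$ is an entropy solution of \eqref{Eq:Burgers} with zero flux if:
\begin{enumerate}
\item for all $a\in[0,1]$, $\partial_t|\rho-a|+\partial_x\big(\sgn(\rho-a)(J(\rho)-J(a))\big)\le0$ as a distribution;
\item $\rho(t,\cdot)$ has essential limit $(1+m_0')/2$ in $L^1(0,1)$ as $t\downarrow0$;
\item the traces of $J(\rho)$ at $x=0$ and $x=1$ vanish for almost all $t$.
\end{enumerate}
\end{definition}

We extend $m_0$ by $x\wedge(1-x)$ outside $[0,1]$. This gives a $1$-Lipschitz function on $\R$, and matches our extension of $S$. Define $m(0,\cdot)=m_0$ and
\begin{equation}\label{Eq:HopfLax}
m(t,x):=\min_{y\in\R}\Big\{m_0(y)+t+\frac{(x-y)^2}{4t}\Big\}\;,\qquad t>0\;.
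\end{equation}
The next result shows that this is the function $m$ of Theorem~\ref{Th:Hydro}.

\begin{proposition}\label{Prop:PDE}
We have $m(t,0)=0$, and $\rho=(1+\partial_xm)/2$ satisfies Definition~\ref{Def:Entropy}.
\end{proposition}

\begin{proof}
By the classical formula of Lax (see~\cite[Sect.~11.4]{Daf}), $\partial_xm$ is the entropy solution on $\R$ of $\partial_tu+\partial_x(u^2)=0$ with initial condition $m_0'$, attained in $L^1_{\rm loc}$. This gives conditions 1 and 2.

At $x=0$, the expression minimised in \eqref{Eq:HopfLax} is at least $(|y|-2t)^2/4t$, and it vanishes at $y=-2t$. So $m(t,0)=0$, and the minimisers belong to $\{-2t,2t\}$. Wherever $m(t,\cdot)$ is differentiable, $\partial_xm(t,x)=(x-y)/2t$ for any minimiser $y$. As $x\downarrow0$ these minimisers stay bounded and can only accumulate at $\pm2t$. Hence $|\partial_xm|\to1$, that is, $J(\rho)\to0$. The endpoint $x=1$ is symmetric.
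\end{proof}

\subsection{Proof of the convergence}

Write $X_j(k):=S(k+j)-S(k+j-1)$, so that $(1-X_0X_1)/2$ is the indicator of a corner at $k$. Since $2p_N-1=\tanh\gamma$, we have for $0<k<2N$
\begin{equation}\label{Eq:GenS}
\cL_NS(k)=\tfrac12\Delta S(k)+\tfrac12\tanh(\gamma)\,(1-X_0X_1)(k)\;.
\end{equation}

\begin{proposition}\label{Prop:TightHydro}
The sequence $m^N$ is tight in $\bbD([0,\infty),\cC([0,1]))$, and its limit points are continuous.
\end{proposition}

\begin{proof}
For $\psi\in\cC_c^\infty(0,1)$, let $Y^\psi_t=\frac1{2N}\sum_km^N(t,\frac k{2N})\psi(\frac k{2N})$. By \eqref{Eq:GenS} and a summation by parts, the drift of $Y^\psi$ is $\cO(1)$. Its jumps have size $\cO(N^{-2})$ and total rate $\cO(N^{2+\alpha})$, so its martingale part has bracket $\cO(N^{\alpha-2}t)$ and vanishes locally uniformly, by Doob's inequality.

Now $m^N$ takes values in the compact set of $1$-Lipschitz functions vanishing at $0$. Given $\epsilon>0$, there are therefore finitely many $\psi$ such that $\sup_x|m^N(t,x)-m^N(s,x)|\le\epsilon+\max_\psi|Y^\psi_t-Y^\psi_s|$ for all $s,t$ and all large $N$. So $m^N$ is asymptotically equicontinuous in probability, which proves the claim.
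\end{proof}

\begin{lemma}\label{Lemma:Lower}
For all $t>0$, $x\in[0,1]$ and $\epsilon>0$, we have $\P\big(m^N(t,x)\le m(t,x)-\epsilon\big)\to0$.
\end{lemma}

\begin{proof}
Set $K=2N\gamma=2(2N)^{1-\alpha}$, $\tau=t(2N)^{1+\alpha}/L^2$ and $\ell=\lfloor2Nx\rfloor$. Uniformly over $|v|\le2$ we have $2c\tau(\cosh(\gamma v)-1)=K(tv^2+o(1))$. In particular, $\lambda\tau=K(t+o(1))$. By \eqref{Eq:Laplace} with $a=\gamma v$,
\[
P_\tau(\ell-k)\le\exp\Big(K\big(tv^2-v(x-y)+o(1)\big)\Big)\;,\qquad y=\frac k{2N}\;,
\]
uniformly over $k\in\Z$. Since $r\ge0$, \eqref{Eq:Mild} gives $\E\,\xi^N(\tau)\le P_\tau*\xi^N(0)$. For any choice of $v=v(y)\in[-2,2]$, we deduce that
\[
\E\,e^{-Km^N(t,x)}\le e^{o(K)}\sum_{y\in(2N)^{-1}\Z}e^{-KG(y)}\;,\qquad G(y):=m_0(y)+t+v(x-y)-tv^2\;.
\]
If $|x-y|\le4t$, we take $v=(x-y)/2t$ and get $G(y)\ge m(t,x)$. Otherwise we take $v=2\sgn(x-y)$ and get
\[
G(y)\ge m_0(x)+t+|x-y|-4t\ge m(t,x)+|x-y|-4t\;.
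\]
The sum is thus $\cO(Ne^{-Km(t,x)})$. As $\log N=o(K)$, Markov's inequality ends the proof.
\end{proof}

For the upper bound, fix a non-negative $\varphi\in\cC_c^\infty((0,\infty)\times(0,1))$. For a function $F$ of the path and of the site $k$, set
\[
[F]_N:=\int_0^\infty\frac1{2N}\sum_k\varphi\Big(t,\frac k{2N}\Big)\,\E\,F\big(S(t(2N)^{1+\alpha}),k\big)\,dt\;.
\]
If $F$ is bounded, shifting $k$ by one changes $[F]_N$ by $\cO(1/N)$. We need the following one-sided replacement, which is proved in the next subsection.

\begin{lemma}\label{Lemma:Replacement}
For every $v\in\R$, we have $\liminf_N\,[X_0X_1-2vX_0+v^2]_N\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Th:Hydro}]
Let $\tilde m$ be the limit in law of a subsequence of $m^N$. By Lemma~\ref{Lemma:Lower} and continuity, $\tilde m\ge m$ almost surely. To conclude that $\tilde m=m$, it suffices to show that $u:=\E\,\tilde m$ satisfies $u\le m$. Note that $u$ is continuous and $u(0,\cdot)=m_0$.

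We have $(2N)^\alpha[\Delta S]_N=(2N)^\alpha[X_1-X_0]_N\to0$ and $\frac12(2N)^\alpha\tanh\gamma\to1$. Along the subsequence, \eqref{Eq:GenS} and a summation by parts thus give
\[
-\iint u\,\partial_t\varphi=\lim\,[1-X_0X_1]_N\;,\qquad-\iint u\,\partial_x\varphi=\lim\,[X_0]_N\;.
\]
By Lemma~\ref{Lemma:Replacement}, $\partial_tu+2v\,\partial_xu\le1+v^2$ as distributions on $(0,\infty)\times(0,1)$, for every $v$. Let $x,y\in(0,1)$ and $v=(x-y)/2t$. Mollifying $u$ and integrating along the segment from $(0,y)$ to $(t,x)$, we obtain by continuity
\[
u(t,x)\le m_0(y)+t+\frac{(x-y)^2}{4t}\;.
\]
This also holds for $y\notin(0,1)$, since the right side is then at least $m_0(y)+|x-y|\ge x\wedge(1-x)$. Hence $u\le m$, and $m^N\to m$ in probability, locally uniformly. The convergence of $\rho^N$ follows, because $\rho^N(t,[0,x])=\frac12(x+m^N(t,x))+\cO(1/N)$.
\end{proof}

\subsection{The replacement lemma}

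\begin{proof}[Proof of Lemma~\ref{Lemma:Replacement}]
Fix $j\ge1$ and let $D(k)=S(k+j)-S(k)$, where $0<k<k+j<2N$. We have $|D|\le j$, and $\cL_ND=\frac12\Delta D+\cO(\gamma)$ by \eqref{Eq:GenS}. A corner at $k$ or at $k+j$ changes $D$ by $\pm2$ at rate $\frac12+\cO(\gamma)$. Since $\nabla^-D=X_j-X_0$ and $\nabla^+D=X_{j+1}-X_1$, the identity \eqref{Eq:Square} gives
\begin{align*}
\cL_N(D^2)&=D\Delta D+(1-X_0X_1)+(1-X_jX_{j+1})+\cO(\gamma)\\
&=\tfrac12\Delta(D^2)+X_0X_j+X_1X_{j+1}-X_0X_1-X_jX_{j+1}+\cO(\gamma)\;.
\end{align*}
An integration by parts in time shows that $[\cL_N(D^2)]_N=\cO(N^{-1-\alpha})$. As shifts are negligible, we deduce that $[X_0X_j]_N-[X_0X_1]_N\to0$. Expanding a square, we get for each fixed $n\ge1$
\[
0\le\Big[\Big(\frac1n\sum_{j=1}^nX_j-v\Big)^2\Big]_N=[X_0X_1-2vX_0+v^2]_N+\frac1n[1-X_0X_1]_N+o(1)\;.
\]
We let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Appendix}

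\subsection{Martingale inequalities}\label{App:Mart}

Let $Y$ be a stochastic integral against a compensated jump measure, with $Y_0=0$. For $n\ge2$, the Burkholder--Rosenthal inequality (see the survey~\cite{MR}) states that
\[
\E|Y_t|^n\le C_n\Big(\E\langle Y\rangle_t^{n/2}+\E\sum_{s\le t}|Y_s-Y_{s-}|^n\Big)\;.
\]
Take $Y=\int\sum_kf\,dM$. By \eqref{Eq:q} and Minkowski's inequality,
\[
\|\langle Y\rangle_t\|_{n/2}\lesssim L\int_0^t\sum_kf^2\,\|\xi^N\|_n^2\,ds\;.
\]
The bounds on the size and the rate of the jumps give
\[
\E\sum_{s\le t}|Y_s-Y_{s-}|^n\lesssim L^2\gamma^n\int_0^t\sum_k|f|^n\,\|\xi^N\|_n^n\,ds\;.
\]
Since $\|\xi^N\|_n\le b\,g$ and $L^2\gamma^n=4L\gamma^{n-2}$, this proves \eqref{Eq:Rosenthal}.

\subsection{Discrete heat kernel estimates}

The kernel $P_t$ is the law of the difference of two independent Poisson variables of mean $ct$, and $c$ is of order $L^2$. In particular,
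\begin{equation}\label{Eq:Laplace}
\sum_kP_t(k)e^{ak}=e^{2ct(\cosh a-1)}\;,\qquad a\in\mathbb{C}\;.
\end{equation}

\begin{lemma}\label{Lemma:Atoms}
For $0\le s<t$ and $\ell\in\Z$, the map $k\mapsto P_{t-s}(\ell-k)\,b(s,k)/b(t,\ell)$ is a probability on $\Z$ whose atoms are $\lesssim1/(L\sqrt{t-s})$.
\end{lemma}

\begin{proof}
Put $u=t-s$ and $j=\ell-k$. Splitting $b$ into its three terms, we see that the map is a convex combination of $P_u(j)$ and $P_u(j)e^{\pm\gamma j-\lambda u}$. Each of these is the law of a difference of independent Poisson variables, with means $cue^{a}$ and $cue^{-a}$ for some $a\in\{0,\gamma,-\gamma\}$. The atoms of a Poisson law of mean $\mu$ are $\cO(\mu^{-1/2})$, and convolution does not increase the largest atom.
\end{proof}

\begin{lemma}\label{Lemma:Plancherel}
The function $f$ in \eqref{Eq:f} satisfies $L\int_\R\sum_kf^2\,ds\lesssim d$, where $d=|t-t'|^{1/2}+|\ell-\ell'|/L$.
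\end{lemma}

\begin{proof}
By \eqref{Eq:Laplace}, the Fourier transform of $P_u$ is $e^{-u\kappa(\theta)}$, where $\kappa(\theta)=2c(1-\cos\theta)$ is comparable to $L^2\theta^2$ on $[-\pi,\pi]$. We apply Plancherel's formula and integrate in $s$:
\[
\int_\R\sum_kf^2\,ds=\int_{-\pi}^\pi\frac{1-e^{-|t-t'|\kappa(\theta)}\cos\big((\ell-\ell')\theta\big)}{\kappa(\theta)}\,\frac{d\theta}{2\pi}
\lesssim\int_\R\frac{1\wedge(L^2d^2\theta^2)}{L^2\theta^2}\,d\theta=\frac{4d}L\;.\qedhere
\]
\end{proof}

\end{document}
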